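\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}^{\mathbb{F}}_{N,d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Short paths and log-Sobolev inequalities for FUNTFs]{Short Paths and
Logarithmic Sobolev Inequalities on Varieties of Finite Unit Norm Tight Frames}
\author{Claude}
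\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantitative solution, of optimal order, to the homotopy problem for
finite unit norm tight frames (FUNTFs). For all large $N$ and all
$2\le d\le N-2$, the uniform measure on the real or complex FUNTFs of $N$
vectors in $d$ dimensions satisfies a logarithmic Sobolev inequality with
constant $C/d$, where $C$ is absolute. Random FUNTFs therefore concentrate as
strongly as independent unit vectors. We also show that any two FUNTFs are
joined by a path of FUNTFs of length at most $C\sqrt N$, and that Brownian motion
on the variety mixes in time $C\log(N)/d$ from every nonorthodecomposable frame.
The central technique is to control the negative curvature of the variety by
Kemeny's constant for a random walk on the correlation network of the frame.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\F$ be $\R$ or $\mathbb C$. A \emph{finite unit norm tight frame (FUNTF)}
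is a matrix $F\in\F^{d\times N}$ with unit columns and $FF^*=\frac NdI$. These
matrices form a real algebraic variety $\FF$, the intersection of a product of
spheres with a rescaled Stiefel manifold. Each of those two manifolds is
homogeneous, and its diameter, spectral gap and concentration properties are
classical. Their intersection is generally not homogeneous, and it can be
singular. The singularities occur at \emph{orthodecomposable} (OD) frames, whose
vectors split into two nonempty, mutually orthogonal collections. The remaining
frames are called NOD, and they form a smooth manifold.

\subsection{The Quantitative Frame Homotopy Problem}
Larson asked whether $\FF$ is path-connected. Dykema and Strawn \cite{DS}
formulated this as a conjecture, which Cahill, Mixon and Strawn \cite{CMS} proved
by lifting paths from the polytope of eigensteps. Subsequent work has treated
other norms and frame operators \cite{NS21,Mare}, complex singularities
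\cite{NS22}, and the higher topology of these spaces \cite{CNS,BKNS}.

These results are qualitative. To search or sample the variety by local motions,
one needs to know how long the connecting paths are, and whether they must pass
through narrow necks. General bounds for the lengths of paths in real algebraic
sets are exponential in the dimension \cite{DK}. The standard way to exclude
necks is a Poincar\'e or logarithmic Sobolev inequality for the uniform measure.

The study of that measure was proposed in the last section of \cite{CMS}, together
with Manon's suggestion to sample by way of eigensteps. Faldet and Shonkwiler
\cite{FS} developed such a sampler in the complex case, and Ballas, Karabatman and
Needham \cite{BKN} applied concentration of measure to random frames and the
Paulsen problem. We know of no earlier estimate of optimal order for the
diameter or the spectral gap of the FUNTF variety itself.

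\subsection{Main Results}
Throughout, $2\le d\le N-2$, and $c$, $C$, $N_0$ denote positive absolute
constants. Lengths and gradients refer to the Frobenius metric on $\FF$. The
\emph{uniform measure} $\mu$ is the normalized Riemannian volume of the NOD frames.

\begin{theorem}\label{main}
Let $N\ge N_0$. Every locally Lipschitz function $h$ on the NOD frames of $\FF$
with $\int h^2d\mu=1$ satisfies
\[
\int h^2\log h^2\,d\mu\ \le\ CNd\,\log\Big(1+\frac1{Nd^2}\int|\nabla h|^2d\mu\Big)
\ \le\ \frac Cd\int|\nabla h|^2d\mu .
\]
\end{theorem}

Linearization and Herbst's argument \cite[Chapter 5]{BGL} give the following.

\begin{corollary}\label{conc}
Let $N\ge N_0$. Then $\Var_\mu(h)\le\frac Cd\int|\nabla h|^2d\mu$, and every
$1$-Lipschitz function $f$ satisfies
$\mu\{|f-\int f\,d\mu|>t\}\le2e^{-cdt^2}$ for all $t>0$.
\end{corollary}

The order $1/d$ is optimal for all $N$ and $d$. Indeed, the variances of the real
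coordinate functions add up to $N$, while their squared gradients add up to
$\dim\FF\le2Nd$.

\begin{theorem}\label{paths}
Any two frames in $\FF$ are joined by a path in $\FF$ of length at most $C\sqrt N$.
\end{theorem}

Thus a frame homotopy can always be chosen so that the vectors travel a bounded
distance in root mean square. This order is also optimal, as $F$ and $-F$ show.

\begin{theorem}\label{mixing}
Let $N\ge N_0$. The diffusion generated by the Laplace--Beltrami operator, started
at any NOD frame of $\FF$, almost surely never reaches an OD frame. Its law at
time $t$ is within $C\sqrt{Nd}\,e^{-cdt}$ of $\mu$ in total variation.
\end{theorem}

There is a second natural candidate for a uniform measure: the law $\nu$ of a
Haar-distributed tight frame conditioned, through the coarea formula, to have
unit norms. In the complex case this is the Duistermaat--Heckman measure behind
the eigensteps procedure. The two candidates agree asymptotically.

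\begin{theorem}\label{twomeasures}
For $N\ge N_0$, the total variation distance between $\mu$ and $\nu$ is at most
$C/\sqrt N$.
\end{theorem}

Our proofs use the Bakry--\'Emery method \cite{BGL}. The idea that small regions
of negative curvature can be absorbed by a weight appears in \cite{ER}, and the use
of Lyapunov functions to prove functional inequalities in \cite{BBCG}. Spectral
conditions on frames have also been used to analyze scaling algorithms
\cite{KLR}. The main new ingredient is Theorem~\ref{key}. It shows that a single
spectral quantity bounds the loss of curvature, and also measures how strongly
Brownian motion is repelled from the OD frames.

\subsection{Organization}
Section~2 fixes notation and collects the results that we quote. Section~3 proves
the pointwise estimates, and Section~4 turns them into integral inequalities.
Theorem~\ref{main} is proved in Section~5, and the other theorems in Section~6.

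\section{Preliminaries and Notation}

Let $\beta=\dim_\R\F$. For matrices, $\langle X,Y\rangle=\operatorname{Re}\tr X^*Y$,
the Frobenius norm is $|X|$, the operator norm is $\|X\|$, and $X\circ Y$ is the
entrywise product. A vector $t\in\R^N$ stands for $\diag(t)$ in expressions such as
$FtQ$ and $[P,t]$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for
$a\lesssim b\lesssim a$. All implied constants are absolute, and $N$ is assumed
large unless we say otherwise.

\subsection{Frame Theory}
We use the following qualitative facts.

\begin{proposition}[Theorems 1.1, 1.2 and Sections 5, 6 of \cite{CMS}]\label{cms}
For $2\le d\le N-2$, the space $\FF$ is path-connected and its NOD frames are
dense. They form a path-connected set if $N\ge5$.
\end{proposition}

It is convenient to rescale. Put $r=d/N$ and $\St=\{F\in\F^{d\times N}:FF^*=I\}$.
For $F\in\St$ with columns $f_i$, let $P=F^*F$ and $Q=I-P$. For $y\in\R^N$ let
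\[
Z_y=\{F\in\St: F\text{ is NOD and }P_{ii}=y_i\text{ for all }i\},\qquad Z=Z_{r\one}.
\]
Then $r^{-1/2}Z$ is the set of NOD frames in $\FF$. Define
\[
L=\diag(P_{11},\dots,P_{NN})-\big(|P_{ij}|^2\big)_{i,j}.
\]
This is the Laplacian of the correlation network of $F$, with weight $|P_{ij}|^2$
on the edge $ij$. Hence $\ker L=\R\one$ exactly when $F$ is NOD. The gradient of
$\frac12\tr(tP)$ on $\St$ is
\[
n(t)=Ft-FtF^*F=FtQ,\qquad\text{and}\qquad\langle n(s),n(t)\rangle=s^TLt .
\]
So at NOD frames the map $F\mapsto(P_{ii})_i$ is a submersion into the hyperplane
$\sum y_i=d$, and the vectors $n(t)$ form the normal space of $Z_y$ in $\St$. For
$2\le d\le N/2$ we have $\dim Z_y=\dim\St-(N-1)\asymp Nd$.

\subsection{Functional Inequalities}
On a Riemannian manifold of finite volume, integrals are taken with respect to
normalized volume. We write
\[
\E(h)=\int|\nabla h|^2,\qquad \Ent(h^2)=\int h^2\log h^2-\int h^2\,\log\int h^2 .
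\]
We call $h$ \emph{admissible} if it is locally Lipschitz and $\int h^2+\E(h)<\infty$.
After rescaling, Theorem~\ref{main} says that on $Z$,
\begin{equation}\label{EE}
\Ent(h^2)\lesssim Nd\,\log\big(1+\E(h)/(N^2d)\big)\qquad\text{whenever }\textstyle\int h^2=1 .
\end{equation}

\begin{lemma}\label{tighten}
If $\Ent(h^2)\le a\E(h)+\frac12\int h^2$ for all admissible $h$, then
$\Ent(h^2)\lesssim a\E(h)$ for all admissible $h$.
\end{lemma}

\begin{proof}
If $h$ vanishes on a set of measure at least $1/2$, Jensen's inequality gives
$\Ent(h^2)\ge\log2\int h^2$, so $\int h^2\lesssim a\E(h)$. Applying this to the
positive and negative parts of $h$ minus a median gives $\Var(h)\lesssim a\E(h)$.
Now use Rothaus's inequality $\Ent(h^2)\le\Ent((h-\int h)^2)+2\Var(h)$
\cite[Lemma 5.1.4]{BGL}.
\end{proof}

\begin{lemma}\label{brendle}
Let $\Sigma\subset\R^k$ be a union of components of the zero set of $k-D$ quadratic
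polynomials whose differentials are independent on $\Sigma$. Suppose that $\Sigma$
lies on the sphere $|x|^2=d$, and let $\vec H$ be its mean curvature vector in
$\R^k$. If $s>0$ and $\int h^2=1$, then
\[
\Ent(h^2)\le4s\E(h)+s\int|\vec H|^2h^2+k+\frac D2\log\frac{Cd}{Ds}.
\]
\end{lemma}

\begin{proof}
Brendle \cite[Theorem 1]{Br} proved that on every compact $D$-dimensional
submanifold of Euclidean space without boundary, a smooth $f>0$ with
$\int f\,d\!\vol=1$ satisfies
\[
\int f\log f\,d\!\vol+D+\frac D2\log(4\pi s)\le s\int\Big(\frac{|\nabla f|^2}f+|\vec H|^2f\Big)d\!\vol .
\]
(He takes $s=1$; the general case follows by dilation.) Apply this, by
approximation, to $f=h^2/\vol\Sigma$. A random linear subspace of dimension $k-D$
almost surely meets $\Sigma$ transversally, and hence in at most $2^k$ points by
B\'ezout's theorem. The spherical Crofton formula then gives
$\vol\Sigma\le2^kd^{D/2}\vol(\mathbb S^D)\le2^k(Cd/D)^{D/2}$.
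\end{proof}

\section{Curvature of $Z_y$ and the correlation network}

In this section $2\le d\le N/2$, $\max_i|y_i-r|\le N^{-10}$, and $F\in Z_y$. Allowing
$y\neq r\one$ will let us smooth the singularities later. Set
\[
\sigma=\max_iy_i(1-y_i)=r(1-r)+O(N^{-10}),\qquad A=I-L/\sigma .
\]
Then $\sigma\asymp r$, and $A$ is a symmetric stochastic matrix with
$A_{ii}\lesssim N^{-9}$ and $A_{ij}=|P_{ij}|^2/\sigma\lesssim r$ for $i\ne j$. Let
$a_1,\dots,a_{N-1}\in[-1,1)$ be its eigenvalues on $\one^\perp$, with orthonormal
eigenvectors $v_k$. Define
\begin{gather*}
w_k=\frac{a_k^2}{1-a_k},\qquad W=\sum_kw_kv_kv_k^T,\qquad Y=A+W,\\
K=1+\tr W,\qquad \varphi=-\sum_k\big(\log(1-a_k)+a_k\big).
\end{gather*}
On $Z_y$, the function $K$ differs by a constant from Kemeny's constant
$\sum_k(1-a_k)^{-1}$ of the Markov chain $A$. The $k$th summand of $\varphi$ lies in
$[0,w_k]$, so $0\le\varphi\le K$. Both functions tend to infinity as $F$
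approaches an OD frame.

\begin{theorem}\label{key}
Let $\vec H$ be the mean curvature vector of $Z_y$ in $\F^{d\times N}$. On $Z_y$,
\begin{itemize}
\item[(i)] $|\nabla\varphi|^2\lesssim K$;
\item[(ii)] $|\vec H|^2\lesssim N^2d+K$;
\item[(iii)] $\Ric\ge\beta(N-d)-2N/d-CK$;
\item[(iv)] $\Delta\varphi\le-NK+CN$.
\end{itemize}
\end{theorem}

It is essential that all four bounds are linear in $K$. We begin with some
identities. Since $A$ is stochastic with entries $O(r)$, and
$(1-a_k)^{-1}=1+a_k+w_k$,
\begin{equation}\label{basic}
(A^2)_{ii}\lesssim r,\qquad |A|^2=1+\sum_k a_k^2\lesssim\min(d,K),\qquad
\frac1{1-a_k}\le2K .
\end{equation}
Also $\sum_ka_k=\tr A-1=O(1)$. Put $t_k=v_k/\sqrt{\sigma(1-a_k)}$. The vectors
$u_k=n(t_k)$ form an orthonormal basis of the normal space of $Z_y$ in $\St$, and
\begin{equation}\label{R}
R:=\sigma\sum_kt_kt_k^T=I+Y-\tfrac2N\one\one^T\preceq2I+W .
\end{equation}
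For a real symmetric matrix $S$, define
\[
\rho_{ij}(S)=S_{ii}+S_{jj}-2S_{ij},\qquad
\Xi(S)=\sigma^{-1}\big(P(S\circ Q)P+Q(S\circ P)Q\big).
\]
Then $\rho_{ij}(tt^T)=(t_i-t_j)^2$ and
\begin{equation}\label{Xi}
\sigma\,\Xi(tt^T)=F^*n(t)n(t)^*F+n(t)^*n(t)=[P,t]^*[P,t].
\end{equation}
By linearity in $S$ it follows that
\begin{equation}\label{trace}
\tr\Xi(S)=\sum_{i,j}A_{ij}\rho_{ij}(S)=2\tr((I-A)S).
\end{equation}
If $S\succeq0$, the Schur product theorem shows that $S\circ P$ and $S\circ Q$ lie
between $0$ and $S\circ I$. In that case
\begin{equation}\label{sup}
0\preceq\Xi(S)\preceq\sigma^{-1}\big(\max_iS_{ii}\big)I,\qquad
0\le\rho_{ij}(S)\le4\max_lS_{ll}.
\end{equation}
We abbreviate the matrix $(\rho_{ij}(Y))$ to $\rho$.

\begin{lemma}\label{spectral}
The following estimates hold.
\begin{itemize}
\item[(a)] $\max_{i,j}|Y_{ij}|+\|Y\circ P\|+\|Y\circ Q\|\lesssim rK$.
\item[(b)] $|\Xi(W)|^2\lesssim K$ and $\sum_{i,j}A_{ij}\rho_{ij}(W)^2\lesssim rK$.
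\item[(c)] $|\Xi(Y)|^2\lesssim K$ and $|\rho\circ P|^2\lesssim r^2K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $0\preceq W\preceq2KA^2$, so the entries of $W$ and the norm of
$W\circ P$ are $O(rK)$. The matrix $A\circ P$ is dominated entrywise by $CrA$, so
its norm is $O(r)$. Finally, $Y\circ Q=Y\circ I-Y\circ P$.

(b) For $\theta>0$ write $W=W_\theta+W^\theta$, where $W_\theta$ collects the terms
with $(1-a_k)^{-1}\le\theta$. Then $W_\theta\preceq\theta A^2$ has diagonal
$O(r\theta)$, and
\[
\omega(\theta):=\tr((I-A)W^\theta)=\sum_{(1-a_k)^{-1}>\theta}a_k^2
\quad\text{satisfies}\quad\int_0^\infty\omega(\theta)\,d\theta=\tr W .
\]
Apply \eqref{sup} to $W_\theta$ and \eqref{trace} to $W^\theta$. This gives
\[
\tr\big(\Xi(W)-C\theta I\big)_+\le2\omega(\theta),\qquad
\sum_{i,j}A_{ij}\big(\rho_{ij}(W)-Cr\theta\big)_+\le2\omega(\theta).
\]
Now integrate in $\theta$, using $x^2=2b\int_0^\infty(x-b\theta)_+d\theta$ for $x\ge0$, $b>0$.

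(c) By (b), it suffices to treat $A$ in place of $Y$. We have
$|A\circ P|+|A\circ Q|\lesssim r|A|\lesssim r\sqrt K$. Also
$|\rho_{ij}(A)|\le2A_{ij}+CN^{-9}$ and $\sum A_{ij}^3\lesssim r|A|^2\lesssim rK$.
Since $|\rho\circ P|^2=\sigma\sum A_{ij}\rho_{ij}^2$, both claims follow.
\end{proof}

By \eqref{R} and \eqref{Xi}, and because $\Xi(\one\one^T)=0$,
\begin{equation}\label{XiR}
\sum_k[P,t_k]^*[P,t_k]=\Xi(R)=\Xi(I)+\Xi(Y),\qquad
\Big\|\Xi(I)-\frac Pr-\frac Q{1-r}\Big\|\lesssim N^{-8}.
\end{equation}
Fix an orthonormal basis $\{X_\alpha\}$ of $T_FZ_y$, and put
$\kappa=\beta(d-1)/2+\beta-1$.

\begin{lemma}\label{sums}
Let $\Theta=\sum_\alpha X_\alpha X_\alpha^*$ and
$M=\sum_\alpha X_\alpha^*X_\alpha-F^*\Theta F$. Then
\[
\big(\beta(N-d)+\kappa-1/r-CK\big)I\preceq\Theta\preceq2NI .
\]
Moreover, $M=b(rI-P)+E$, where $b$ is a scalar with $|b|\lesssim N$,
$|E|^2\lesssim K$, and $\max_i|E_{ii}|\lesssim rK$.
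\end{lemma}

\begin{proof}
The space $T_F\St$ is the orthogonal sum of $\{BF:B^*=-B\}$, which has dimension
$\kappa d$, and $\{X:X=XQ\}$. Summing over an orthonormal basis of $T_F\St$
therefore gives $\sum XX^*=(\beta(N-d)+\kappa)I$ and $\sum X^*X=\kappa P+\beta dQ$.
Removing the vectors $u_k$, we obtain
\[
\Theta=(\beta(N-d)+\kappa)I-F\,\Xi(R)F^*,\qquad M=\beta N(rI-P)+(P-Q)\,\Xi(R).
\]
The bounds on $\Theta$ follow from \eqref{XiR} and Lemma~\ref{spectral}(a). Take
$b=\beta N-\frac1{r(1-r)}$. Then $E$ is within $O(N^{-8})$ of $(P-Q)\Xi(Y)$ in
operator norm, so $|E|^2\lesssim K$. For the diagonal, Lemma~\ref{spectral}(a) and
$|Pe_i|^2=y_i$ show that both $(P(Y\circ Q)P)_{ii}$ and
\[
(Q(Y\circ P)Q)_{ii}=Y_{ii}y_i-2\sum_jY_{ij}|P_{ij}|^2+(P(Y\circ P)P)_{ii}
\]
are $O(r^2K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Keep $\sigma$ fixed, and extend $A$ and $\varphi$ to a neighborhood of $F$ in $\St$
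by the same formulas. Primes denote derivatives at $F$ along the geodesic of $\St$
with initial velocity $X$. Its acceleration is $-XX^*F$, so
\[
P'=X^*F+F^*X,\qquad|P'|^2\le2|X|^2,\qquad P''=2(X^*X-F^*XX^*F).
\]
The matrices $A'$ and $A''$ annihilate $\one$, and on $\one^\perp$ we have
$\varphi=-\log\det(I-A)-\tr A$. Therefore
\begin{align}
\varphi'&=\tr(YA')=-\sigma^{-1}\langle\rho\circ P,P'\rangle,\label{first}\\
\varphi''&=\tr(RA'RA')-\sigma^{-1}\langle\rho\circ P,P''\rangle
-\sigma^{-1}\sum_{i,j}\rho_{ij}|P'_{ij}|^2.\label{second}
\end{align}

\medskip\noindent{\bf Part (i):}
By \eqref{first} and Lemma~\ref{spectral}(c), $|\varphi'|\lesssim\sqrt K\,|X|$ for
every $X\in T_F\St$.

\medskip\noindent{\bf Part (ii):}
Let $H_tX=Xt-FtF^*X$; note that $H_\one=0$. Differentiating the equations of $Z_y$
twice shows that its second fundamental form in $\F^{d\times N}$ is
\begin{equation}\label{II}
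\II(X,\widetilde X)=-\tfrac12(X\widetilde X^*+\widetilde XX^*)F
-\sum_k\langle H_{t_k}X,\widetilde X\rangle u_k .
\end{equation}
The two terms are orthogonal. Put $\tau=(M_{ii})_i$, so that
$\sum_\alpha\langle H_tX_\alpha,X_\alpha\rangle=t\cdot\tau$ and $\tau\perp\one$. Then
\[
\vec H=-\Theta F-n(\lambda),\qquad\lambda=\sigma^{-1}R\tau .
\]
Since $|\Theta F|^2\le4N^2d$, it suffices to prove
\begin{equation}\label{nlambda}
|n(\lambda)|^2\lesssim K .
\end{equation}
Let $t\perp\one$. The sums over $T_F\St$ in the proof of Lemma~\ref{sums} give
\[
\langle n(\lambda),n(t)\rangle=t\cdot\tau
=\beta N\,t\cdot(r\one-y)-\sum_k\langle H_tu_k,u_k\rangle .
\]
The first term is $O(\sqrt K|n(t)|)$, because $|t|^2\le2K\sigma^{-1}|n(t)|^2$. For
the second, observe that
\[
(H_tn(s))Q=F(st-sPt-tPs)Q
\]
is symmetric in $s$ and $t$. Differentiating $s^TLs=|n(s)|^2$ in the direction
$X=n(t)$ thus gives
$s^TL's=2\langle H_sn(t),n(s)\rangle=2\langle H_tn(s),n(s)\rangle$. By \eqref{R} and
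\eqref{first},
\[
2\sum_k\langle H_tu_k,u_k\rangle=\sigma^{-1}\tr(RL')=\sigma^{-1}\tr L'-\varphi' .
\]
Here $\tr L'=-2\sum_i(y_i-r)P'_{ii}=O(N^{-9}|X|)$, and $|\varphi'|\lesssim\sqrt K|X|$.
Taking $t=\lambda$ proves \eqref{nlambda}.

\medskip\noindent{\bf Part (iii):}
We first bound the entries of $\lambda=\sigma^{-1}(I+A+W)\tau$. Lemma~\ref{sums}
gives $\max_i|\tau_i|\lesssim rK$, and the same bound holds for $A\tau$. Since
$W\preceq R$,
\[
|(W\tau)_i|^2\le W_{ii}\,\tau^TR\tau=W_{ii}\,\sigma|n(\lambda)|^2\lesssim r^2K^2 .
\]
Hence $\max_i|\lambda_i|\lesssim K$. Now let $X\in T_FZ_y$ be a unit vector with
columns $x_i$. By the Gauss equation,
\[
\Ric(X,X)=\langle XX^*,\Theta\rangle+\langle H_\lambda X,X\rangle
-\sum_\alpha|\II(X,X_\alpha)|^2 .
\]
The first two terms sum to at least $\beta(N-d)+\kappa-1/r-CK$. Let $B$ run over an
orthonormal basis of the self-adjoint $d\times d$ matrices. By \eqref{II} and
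Bessel's inequality, the last sum is at most
\[
\sum_B|BX|^2+\sum_k|H_{t_k}X|^2\le\kappa+1+\sigma^{-1}\big(q(I)+q(Y)\big),
\]
where $q$ is the linear functional with $q(tt^T)=|H_tX|^2$, namely
\[
q(S)=\sum_iS_{ii}|x_i|^2-2\sum_{i,j}S_{ij}|f_j^*x_i|^2+\tr\big(X^*F(S\circ P)F^*X\big).
\]
We have $q(I)\le1+\max_iy_i$, so $\sigma^{-1}q(I)\le1/r+C$. Since
$\sum_{i,j}|f_j^*x_i|^2=1$, Lemma~\ref{spectral}(a) gives $|q(Y)|\lesssim rK$. This
proves (iii).

\medskip\noindent{\bf Part (iv):}
The Laplacian $\Delta\varphi$ is the sum of \eqref{second} over $X=X_\alpha$, plus the
derivative of $\varphi$ in the direction $-n(\lambda)$. The latter is $O(K)$ by Part~(i)
and \eqref{nlambda}. We treat the three terms of \eqref{second} in turn.

Summing $|x_i^*f_j+f_i^*x_j|^2$ over an orthonormal basis of $\{X:X=XQ\}$ gives,
for $i\ne j$,
\begin{align}
\sum_\alpha|P'_{ij}(X_\alpha)|^2+\sum_k|P'_{ij}(u_k)|^2
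&=\beta(y_i+y_j-2y_iy_j)-2(2-\beta)|P_{ij}|^2\notag\\
&=\sigma\big(2\beta-2(2-\beta)A_{ij}+O(N^{-9})\big).\label{entry}
\end{align}
Also, for any vectors $z_{ij}$ in a Euclidean space,
\begin{equation}\label{bessel}
\sum_\alpha\Big|\sum_{i<j}A'_{ij}(X_\alpha)z_{ij}\Big|^2\le\frac4\sigma\sum_{i<j}A_{ij}|z_{ij}|^2 .
\end{equation}
It suffices to check this for scalars, arranged in a symmetric matrix $z$ with zero
diagonal. The inner sum is then $\sigma^{-1}\langle z\circ P,P'\rangle$, a functional
of $X$ with squared norm at most $2\sigma^{-2}|z\circ P|^2$.

\emph{The first term.} By \eqref{R},
\[
\tr(RA'RA')\le4|A'|^2+4\sum_lw_l|A'v_l|^2+|W^{1/2}A'W^{1/2}|^2 .
\]
For $X\in T_FZ_y$ the matrix $A'=-\sum_{i<j}A'_{ij}(e_i-e_j)(e_i-e_j)^T$ has zero
diagonal. So \eqref{entry} gives $\sum_\alpha|A'|^2\lesssim\sum_{i,j}A_{ij}=N$. By
\eqref{bessel}, the other two summands contribute at most constant multiples of
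\[
\sigma^{-1}\sum_lw_l(1-a_l)\lesssim d/r=N\quad\text{and}\quad
\sigma^{-1}\sum_{i,j}A_{ij}\rho_{ij}(W)^2\lesssim K .
\]

\emph{The second term.} Its sum is $-2\sigma^{-1}\langle\rho\circ P,M\rangle$. The
matrix $\rho$ has zero diagonal, and by \eqref{trace},
\begin{equation}\label{Arho}
\sigma^{-1}\langle\rho\circ P,P\rangle=\sum_{i,j}A_{ij}\rho_{ij}=2\sum_ka_k=O(1).
\end{equation}
Lemmas \ref{spectral}(c) and \ref{sums} now show that this sum is $O(N+K)$.

\emph{The third term.} We have $\sum_{i,j}\rho_{ij}=2N(\sum_k a_k+\tr W)=2NK+O(N)$ and
$\sum_{i,j}|\rho_{ij}|\lesssim NK$. By \eqref{entry} and \eqref{Arho}, the third term
sums to
\[
-4\beta NK+O(N+K)+\sigma^{-1}\sum_k\sum_{i,j}\rho_{ij}|P'_{ij}(u_k)|^2 .
\]
Since $\rho_{ij}(A)\le CN^{-9}$ and $P'(u_k)=[P,[P,t_k]]$, the last expression is at
most
\[
C+\sigma^{-1}\sum_{k,l}w_l\big|[v_l,[P,[P,t_k]]]\big|^2 .
\]
Put $B_l=[v_l,P]$. Diagonal matrices commute, so the Jacobi identity gives
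\[
[v_l,[P,[P,t_k]]]=[B_l,[P,t_k]]+[P,[B_l,t_k]].
\]
These two summands have norms at most $2|[P,t_k]B_l|$ and $|[B_l,t_k]|$. Using
\eqref{R}--\eqref{trace}, \eqref{XiR} and Lemma~\ref{spectral}, we find
\begin{align*}
\sigma^{-1}\sum_{k,l}w_l|[P,t_k]B_l|^2&=\tr\big(\Xi(R)\,\Xi(W)\big)\\
&\le\|\Xi(I)\|\tr\Xi(W)+|\Xi(Y)||\Xi(W)|\lesssim N+K,\\
\sigma^{-1}\sum_{k,l}w_l|[B_l,t_k]|^2&=\sigma^{-1}\sum_{i,j}A_{ij}\rho_{ij}(W)\rho_{ij}(R)\\
&\le\sigma^{-1}\sum_{i,j}A_{ij}\rho_{ij}(W)\big(4+\rho_{ij}(W)\big)\lesssim N+K .
\end{align*}
In both cases we used $\tr((I-A)W)=\sum a_k^2\lesssim d$. Altogether
$\Delta\varphi\le-4\beta NK+C(N+K)$, which implies (iv) for large $N$.
\end{proof}

\section{Integral inequalities on the NOD frames}

We continue to assume $2\le d\le N/2$.

\begin{proposition}\label{three}
Every admissible function on $Z$ is a limit of functions in $C_c^\infty(Z)$ in the
norm $(\int h^2+\E(h))^{1/2}$. There is an absolute constant $C_0\ge1$ such that all
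admissible $h$ satisfy
\begin{gather}
\int Kh^2\le C_0\int h^2+\frac C{N^2}\,\E(h),\label{hardy}\\
\Ent(h^2)\lesssim s\,\E(h)+Nd\Big(1+\log\frac1{Ns}\Big)\int h^2\qquad(0<s\le1/N).\label{defect}
\end{gather}
If $(\F,d)\ne(\R,2)$, then all $h\in C_c^\infty(Z)$ satisfy
\begin{equation}\label{weighted}
\Ent(h^2)\le\frac8N\int e^{C\varphi/N}|\nabla h|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We prove the inequalities on nearby compact manifolds and then take a limit.

\medskip\noindent{\bf Step 1 (smoothing):}
Choose $y^j\to r\one$ with coordinate sum $d$, such that no nonempty proper subset of
the coordinates of $y^j$ has an integer sum. The projection $P$ of an OD frame is
block diagonal, so it cannot have diagonal $y^j$. Thus $Z_j=Z_{y^j}$ is a compact
manifold.

Fix a large $m$. The NOD frames with $\max_i|P_{ii}-r|\le N^{-10}$ and $K\le m$ form a
compact set, by \eqref{basic}. By Proposition~\ref{cms}, there is a connected,
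relatively compact open set $\Omega\subset Z$ containing $Z\cap\{K\le m\}$. The
diagonal map is a submersion near $\overline\Omega$. So for large $j$, a tubular
neighborhood provides open embeddings $\iota_j:\Omega\to Z_j$ that converge to the
inclusion in $C^1$. By compactness, $\iota_j(\Omega)$ eventually contains
$Z_j\cap\{K\le m\}$.

On each component of $Z_j$ the function $\varphi$ attains a minimum, where $K\le C$ by
Theorem~\ref{key}(iv). Thus every component meets the connected set
$\iota_j(\Omega)$, and $Z_j$ is connected for large $j$.

\medskip\noindent{\bf Step 2 (the inequalities on $Z_j$):}
Multiply Theorem~\ref{key}(iv) by $h^2$, integrate by parts, and use (i):
\[
N\int Kh^2\le CN\int h^2+2\int|h||\nabla h||\nabla\varphi|
\le CN\int h^2+\frac N2\int Kh^2+\frac CN\E(h).
\]
This is \eqref{hardy}. Lemma~\ref{brendle}, Theorem~\ref{key}(ii) and \eqref{hardy}
then give \eqref{defect}.

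Now suppose $(\F,d)\neq(\R,2)$. The function $\beta(N-d)-2N/d$ is concave in $d$.
Checking the endpoints of the range of $d$ shows that it is at least $N/3-4$. Hence
$\Ric\ge N/3-C_1K$ for an absolute constant $C_1$. Put $U=e^{4C_1\varphi/N}$. By
Theorem~\ref{key}(i) and (iv),
\[
\Delta U\le(-2C_1K+C)U .
\]
Let $p_t$ solve the heat equation with $p_0=h^2+\varepsilon$, and put
$J_t=|\nabla p_t|^2/p_t$. Bochner's formula gives
\begin{align*}
(\partial_t-\Delta)J_t&=-2p_t\big(|\operatorname{Hess}\log p_t|^2
+\Ric(\nabla\log p_t,\nabla\log p_t)\big)\\
&\le(2C_1K-2N/3)J_t .
\end{align*}
The terms in $K$ cancel, leaving $\frac d{dt}\int UJ_t\le-\frac N2\int UJ_t$. Since
$Z_j$ is compact and connected, and $U\ge1$,
\[
\Ent(p_0)=\int_0^\infty\!\!\int J_t\,dt\le\frac2N\int UJ_0\le\frac8N\int U|\nabla h|^2 .
\]
Letting $\varepsilon\to0$ proves \eqref{weighted} on $Z_j$.

\medskip\noindent{\bf Step 3 (the limit):}
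Taking $h=1$ in \eqref{hardy} shows that $\{K>m\}$ occupies a fraction at most
$C_0/m$ of $Z_j$. Since $\vol\iota_j(\Omega)\to\vol\Omega$ and $m$ is arbitrary, we
get $\vol Z_j\to\vol Z<\infty$. For $h\in C_c^\infty(Z)$, choose $\Omega$ to contain
its support and apply Step~2 to $h\circ\iota_j^{-1}$, extended by zero. All three
inequalities pass to the limit, and so does the bound $\int K\le C_0$.

Finally, let $\zeta$ be a smooth compactly supported function on $\R$ that equals $1$
near $0$. Since $\varphi$ is proper on $Z$, the cutoffs $\zeta(\varphi/m)$ have compact
support. They tend to $1$, and their energy is $O(m^{-2}\int K)\to0$. Truncation,
multiplication by these cutoffs, and mollification prove the density statement.
Fatou's lemma extends \eqref{hardy} and \eqref{defect} to admissible functions.
\end{proof}

\section{The logarithmic Sobolev inequality on $\FF$}

Inequality \eqref{weighted} is useful away from the OD frames. Near them we use
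\eqref{defect}, whose large defect is paid for by \eqref{hardy}. Assume for now
that $d\le N/2$, and put
\[
\ell=2C_0d,\qquad G=\{F\in Z:\varphi(F)\le2\ell\}.
\]
Fix a smooth function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $\pi/2$ on
$[2,\infty)$. Let $\chi_1=\cos\vartheta(\varphi/\ell)$ and
$\chi_2=\sin\vartheta(\varphi/\ell)$. By Theorem~\ref{key}(i) and \eqref{hardy},
\begin{equation}\label{split}
\E(\chi_1h)+\E(\chi_2h)\lesssim\E(h)+\int h^2 .
\end{equation}
On the support of $\chi_2$ we have $K\ge\varphi\ge\ell$, so \eqref{hardy} also gives
\begin{equation}\label{small}
\int(\chi_2h)^2\lesssim\frac{\E(\chi_2h)}{N^2d}.
\end{equation}
In particular, $h=1$ gives $\mu(Z\setminus G)\lesssim N^{-2}$.

\begin{lemma}\label{local}
If $h$ is smooth and supported in $G$, then
$\Ent(h^2)\lesssim\frac1N\big(\E(h)+\int h^2\big)$.
\end{lemma}

\begin{proof}
This follows from \eqref{weighted} unless $(\F,d)=(\R,2)$. In that case we compare
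with a flat torus, using the normalization behind the conformal barycenter \cite{DE}.

Write $f_j=\sqrt r\,\xi_j$ with $\xi_j=(\cos\theta_j,\sin\theta_j)^T$. Then $Z$ is the
NOD part of $\{\sum e^{2i\theta_j}=0\}$ in the torus $\mathbb T^N$ with metric
$r\sum d\theta_j^2$. On this torus $\Ent(h^2)\lesssim N^{-1}\E(h)$, by tensorizing
the inequality for the circle \cite[Chapter 5]{BGL}.

On $G$ the function $\varphi$ is bounded, so $t^TLt\gtrsim r|t|^2$ for $t\perp\one$.
For $t_j=\cos(2\theta_j-\psi)$, the formula
$|P_{ij}|^2=\frac{r^2}2(1+\cos(2\theta_i-2\theta_j))$ gives
$t^TLt\le r|t|^2(1-|t|^2/N)$. Hence on $G$,
\begin{equation}\label{sin}
\sum_j\sin^2(2\theta_j-\psi)\asymp N\quad\text{for all }\psi .
\end{equation}
Let $B$ be a traceless symmetric $2\times2$ matrix, with eigenvalues $\pm s/2$. Define
$\Psi(B,\theta)=(e^B\xi_j/|e^B\xi_j|)_j\in\mathbb T^N$. For an angle $\psi$
determined by the direction of $B$,
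\[
g(s):=\sum_j\log|e^B\xi_j|^2=\sum_j\log(\cosh s+t_j\sinh s).
\]
We have $g(0)=g'(0)=0$ and
$g''(s)=\sum_j(1-t_j^2)(\cosh s+t_j\sinh s)^{-2}$, which is positive for
$\theta\in Z$. If $\Psi(B,\theta)$ is tight, then $g'(s)=0$, and so $B=0$. By polar
decomposition, $\Psi$ is therefore injective.

Now let $s\le1$ and $\theta\in G$. Then $g(s)\asymp Ns^2$ by \eqref{sin}. The
differential of $\Psi$ is the diagonal matrix with entries $|e^B\xi_j|^{-2}\asymp1$,
composed with the map $(\dot B,\dot\theta)\mapsto\dot\theta+V$. Here $V$ is the
infinitesimal action of $e^{-B}(e^B)^{\textstyle\cdot}$ at $\theta$. The skew part of this
matrix contributes a vector of norm $O(|\dot B|)$ tangent to $Z$. Its symmetric part
contributes a normal vector, of norm $\asymp|\dot B|$ by \eqref{sin}. Thus $d\Psi$ has
bounded inverse and determinant $\asymp e^{-g(s)}$.

Consequently there is a number $\omega>0$ with the following property. If the
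normalized volume of $\mathbb T^N$ is pulled back by $\Psi$ and integrated over either
$s\le1/2$ or $s\le1$, the resulting measure on $G$ is $\asymp\omega\mu$. Since
$\mu(G)\ge1/2$, we have $\omega\lesssim1$.

Define $\widetilde h(\Psi(B,\theta))=\zeta(s)h(\theta)$, extended by zero, where
$\zeta$ is a smooth cutoff equal to $1$ for $s\le1/2$ and to $0$ for $s\ge1$. Then
\[
\E(\widetilde h)\lesssim\omega\Big(\E(h)+\int h^2\Big),\qquad
m:=\int\widetilde h^2\lesssim\int h^2 .
\]
The function $\eta(x)=x\log(x/m)-x+m$ is nonnegative, and
$\Ent(h^2)\le\int\eta(h^2)$, with equality for $\widetilde h$ on the torus. Therefore
\[
\Ent(h^2)\le\int_G\eta(h^2)\,d\mu+m\,\mu(Z\setminus G)
\lesssim\omega^{-1}\Ent(\widetilde h^2)+N^{-2}\int h^2 .
\]
The inequality on the torus completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{EE}.

\medskip\noindent{\bf Case ($d\le N/2$):}
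Let $h\in C_c^\infty(Z)$. Entropy is convex and homogeneous, so
$\Ent(h^2)\le\Ent((\chi_1h)^2)+\Ent((\chi_2h)^2)$. Lemma~\ref{local} applies to the
first term. By \eqref{defect} with $s=1/N$ and \eqref{small}, the second term is
$O(\E(\chi_2h)/N)$. With \eqref{split} we obtain
\[
\Ent(h^2)\lesssim\frac1N\Big(\E(h)+\int h^2\Big).
\]
This extends to admissible $h$ by density. For large $N$, Lemma~\ref{tighten} yields
\begin{equation}\label{LS}
\Ent(h^2)\lesssim\E(h)/N .
\end{equation}
Suppose $\int h^2=1$. If $\E(h)\le N^2d$, then \eqref{LS} implies \eqref{EE}.
Otherwise \eqref{EE} follows from \eqref{defect} with $s=Nd/\E(h)$.

\medskip\noindent{\bf Case ($d>N/2$):}
Let $\Gamma$ be $SO(d)$ or $U(d)$ according to the field, with the Frobenius metric.
Since $d\asymp N$, this group satisfies \eqref{LS} by \cite[Theorem 5.16]{Me}. It
satisfies \eqref{defect} by Lemma~\ref{brendle}, as its mean curvature vector has
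squared norm $\kappa^2d\le d^3$. Hence it satisfies \eqref{EE}. The group acts
isometrically on $Z$, and each map $\gamma\mapsto\gamma F$ is an isometric embedding.

Given $h$ with $\int h^2=1$, put $\bar h(F)=(\int_\Gamma h(\gamma F)^2d\gamma)^{1/2}$.
Then $\E(\bar h)\le\E(h)$, and
\[
\Ent(h^2)=\int_Z\Ent_\Gamma\big(h(\,\cdot\,F)^2\big)\,d\mu(F)+\Ent(\bar h^2).
\]
The first term is bounded by the right side of \eqref{EE}. This follows from
\eqref{EE} on $\Gamma$ and Jensen's inequality for the probability measure $\bar h^2\mu$.

For the second term, note that $Z\to Z/\Gamma$ is a Riemannian submersion with
isometric fibers onto a submanifold of the Grassmannian (oriented, if $\F=\R$).
Orthogonal complementation, that is, the Naimark complement, maps $Z/\Gamma$
isometrically onto the corresponding quotient for the pair $(N,N-d)$. So the first
case applies to $\bar h$, with $N-d$ in place of $d$. Since $x\log(1+a/x)$ increases
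with $x$, this proves \eqref{EE}.
\end{proof}

\section{Short paths, mixing and other consequences}

\begin{proof}[Proof of Theorem \ref{paths}]
A compact connected real algebraic set has finite intrinsic diameter \cite{DK}. By
Proposition~\ref{cms}, we may therefore discard finitely many pairs and assume
$N\ge N_0$. We follow the usual passage from entropy to diameter
\cite[Section 7.4]{BGL}.

Let $f$ be bounded and $1$-Lipschitz for the intrinsic distance on $Z$, and put
$\Lambda(s)=\log\int e^{sf}$. Applying \eqref{EE} to $h^2=e^{sf-\Lambda(s)}$ gives
\[
\frac d{ds}\frac{\Lambda(s)}s=\frac{\Ent(h^2)}{s^2}
\lesssim\frac{Nd}{s^2}\log\Big(1+\frac{s^2}{4N^2d}\Big).
\]
Since $\int_0^\infty s^{-2}\log(1+s^2/a^2)\,ds=\pi/a$, integration yields
$\sup f-\int f\lesssim\sqrt d$. Apply this to $\pm f$, where $f$ is a truncated
distance function. It follows that $Z$ has intrinsic diameter $O(\sqrt d)$, which
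becomes $O(\sqrt N)$ after rescaling by $r^{-1/2}$. Finally, the NOD frames form a
dense semi-algebraic set. By the curve selection lemma, every OD frame is joined to
one of them by an arbitrarily short path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $T_t$ be the minimal heat semigroup on $Z$, with kernel $p_t$ relative to $\mu$.
Proposition~\ref{three} provides compactly supported cutoffs that tend to $1$ with
energy tending to $0$. They are $\Gamma$-invariant, so they also exist for $d>N/2$ by
Naimark complementation. Hence $T_t1=1$, and the diffusion never leaves $Z$.

By \eqref{EE}, for all $\varepsilon>0$ and $\int h^2=1$,
\[
\tfrac12\Ent(h^2)\le\varepsilon\E(h)+b(\varepsilon),\qquad
b(\varepsilon)=CNd\log\big(1+C/(N\varepsilon)\big).
\]
Such a family of inequalities implies
$\|T_t\|_{2\to\infty}\le\exp(t^{-1}\int_0^tb)$ \cite[Corollary 2.2.8]{Da}. At $t=1/N$
this bound is $e^{O(Nd)}$. So for every $F\in Z$,
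\[
\Ent(p_{1/N}(F,\cdot))\le\log\int p_{1/N}(F,\cdot)^2\lesssim Nd .
\]
By \eqref{LS}, entropy then decays exponentially at rate $cN$
\cite[Theorem 5.2.1]{BGL}. Pinsker's inequality bounds the total variation distance
by $C\sqrt{Nd}\,e^{-cNt}$. Rescaling by $r^{-1/2}$ replaces $Nt$ with $dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twomeasures}]
By the coarea formula, $d\nu/d\mu$ is proportional to
$\det(L|_{\one^\perp})^{-1/2}$; we will see that this is integrable. Naimark
complementation preserves $L$, so we may assume $d\le N/2$. On $Z$ we have
$\sum a_k=-1$, so the density is proportional to $e^{\varphi/2}$.

Let $h_m=e^{\min(\varphi,m)/4}$. Since $|\nabla h_m|^2\lesssim Kh_m^2$, inequality
\eqref{hardy} gives $\int Kh_m^2\le2C_0\int h_m^2$ for large $N$. So at least half of
$\int h_m^2$ comes from the set where $\varphi\le K\le4C_0$. Hence
$\int Kh_m^2\lesssim1$, uniformly in $m$. Letting $m\to\infty$ shows that
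$h=(d\nu/d\mu)^{1/2}$ is well defined, with $\E(h)\lesssim1$. By \eqref{LS},
$\Ent(h^2)\lesssim1/N$, and Pinsker's inequality finishes the proof.
\end{proof}

\section{Discussion}

We have not optimized the constants, and only Theorem~\ref{paths} covers the finitely
many pairs with $N<N_0$. Some restriction is needed in Theorem~\ref{main}, because the
NOD frames of $\mathcal F^\R_{4,2}$ are disconnected \cite{DS}. Theorem~\ref{mixing}
concerns the continuous diffusion, and we have not analyzed the cost of
discretizing it.

Equal norms enter through the term $\beta N(r\one-y)$ in the mean curvature, which is
negligible only for $y$ near $r\one$. For general norms it is as large as the positive
curvature of the Stiefel manifold, and a new idea seems necessary.

\begin{problem}
Determine, up to absolute constants, the logarithmic Sobolev constant of each
component of a space of frames with prescribed norms and frame operator.
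\end{problem}

\end{document}
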